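\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pa}{\partial}

\title{\bf Warped products and cosmic censorship for (2+1) dimensional black holes without circular symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In (2+1) dimensional Einstein-Maxwell theory, the region behind any Killing horizon with a bifurcation circle is a warped product, up to a discrete identification. We determine its global geometry without assuming circular symmetry or small data. For a negative cosmological constant, the interior generically ends at a spacelike curvature singularity and has no Cauchy horizon. For a positive one, the exterior is always future complete and approaches de Sitter space at an explicit rate.
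\end{abstract}

\section{Introduction}

Gravity in (2+1) dimensions with a negative cosmological constant admits the black holes of Ba\~nados, Teitelboim and Zanelli (BTZ)~\cite{btz} and their charged versions~\cite{charged}. A positive cosmological constant gives analogous de Sitter (dS) solutions with a cosmological horizon. These spacetimes are a standard testing ground for what lies behind a horizon. In particular, the charged BTZ black hole has a smooth inner Cauchy horizon, at which determinism fails.

Warped products~\cite{bo} are well suited to such regions. A multiply warped product of a base $(B,h)$ with fibers $(F_i,g_i)$ has the metric $h+\sum f_i^2g_i$, where the $f_i$ are positive functions on $B$. Hong, Choi and Park~\cite{hcp} wrote the interiors of the static, charged and rotating BTZ black holes, and the exteriors of their dS counterparts, in the form
\begin{equation}
ds^2=-d\mu^2+f_1(\mu)^2dt^2+f_2(\mu)^2dx^2 .
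\label{multi}
\end{equation}
They computed the Ricci and scalar curvatures and found them continuous at the horizon. Later work studied Einstein multiply warped products~\cite{du}, treated further lapse functions~\cite{later}, and proved $C^0$-inextendibility for classes of prescribed warped product interiors~\cite{c0}.

However, circular symmetry is a strong restriction once a Maxwell field is present, and inhomogeneous charged BTZ black holes have been constructed numerically~\cite{dis}. In four dimensions, Maeda, Okamura and Koga~\cite{mok} found that static linear perturbations of a charged anti-de Sitter black hole diverge at the Cauchy horizon. They conjectured that a spacelike singularity generically replaces that horizon in inhomogeneous charged black holes. Such a conclusion is not automatic, since axisymmetric distortions of four dimensional black holes with $\Lambda=0$ leave the Cauchy horizon regular~\cite{ah}. We know of no nonlinear proof of the conjecture in three or four dimensions.

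In this paper we treat all Killing horizons with a bifurcation circle. In terms of the one-form $w$ dual to the Maxwell field, the field equations are
\begin{equation}
R_{ab}=2\Lambda g_{ab}+2w_aw_b,\qquad dw=0,\qquad \nabla^aw_a=0,\qquad \Lambda=\mp 1/l^2 .
\label{em}
\end{equation}
We obtain the following results.
\begin{enumerate}
\item The region behind the horizon is a warped product over a two dimensional base. It is determined by two numbers and one free function, the electric field $E$ on the circle (Theorem~\ref{t1}). The six cases of~\cite{hcp} have constant $E$.
\item For $\Lambda<0$ and every $E\not\equiv0$, the base ends on a spacelike curve. One function on this curve gives the leading behavior of the metric and curvature, and decides whether the interior can be extended (Theorem~\ref{t2}).
\item For an open and dense set of horizons, the scalar curvature diverges at all but finitely many points of that curve, and there is no future $C^2$ extension (Theorem~\ref{t3}). This proves the (2+1) dimensional analogue of the conjecture of~\cite{mok}, with genericity measured in the horizon data.
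\item For $\Lambda>0$ and every $E$, the exterior is future geodesically complete and obeys an explicit curvature bound with sharp decay rate (Theorem~\ref{t4}).
\end{enumerate}

Several of our tools are borrowed. The reduced equations are those of circularly symmetric scalar collapse, which has been studied numerically and heuristically in~\cite{pc} and rigorously in~\cite{cic}, for different data. Evolution from a Killing horizon goes back to Moncrief~\cite{mon}. Our analysis of first boundary points follows the pattern of~\cite{chr}, and Killing fields were used to obstruct extensions in~\cite{dr}. The asymptotics resemble those of polarized Gowdy spacetimes~\cite{gowdy}. There, generic curvature blow-up rests on a linear wave equation with free Cauchy data. Here $\Lambda$ couples the equations and the data are tied to a horizon, so we argue instead by analytic dependence on $E$ up to the singularity. For this we adapt ideas of~\cite{am}. The dS part is close in spirit to the no-hair theorems of~\cite{nohair}.

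Section 2 deals with the BTZ black holes and section 3 with the dS black holes. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\section{BTZ black holes}

\subsection{Circularly symmetric BTZ case}

The static and charged interiors are
\begin{equation}
ds^2=N^2d\bar t^{\,2}-N^{-2}dr^2+r^2d\phi^2,\qquad
N^2=m-\frac{r^2}{l^2}+2Q^2\ln r,\qquad w=Q\,d\phi .
\label{cbtz}
\end{equation}
Let $r_H$ be a simple zero of $N^2$ and $\kappa_H=|(N^2)'(r_H)|/2$. With $t=\kappa_H\bar t$, $x=r_H\phi$ and $d\tau=r_H|dr|/(rN)$, we get
\begin{equation}
ds^2=\frac{r^2}{r_H^2}(-d\tau^2+dx^2)+\frac{N^2}{\kappa_H^2}dt^2,\qquad w=\frac{Q}{r_H}dx .
\label{cbtz2}
\end{equation}

For the uncharged rotating black hole, $d\phi$ in the metric is replaced by $d\phi-J\,d\bar t/(2r^2)$, where $J=2r_+r_-/l$, and $N^2=(r_+^2-r^2)(r^2-r_-^2)/(r^2l^2)$. The standard substitution~\cite{btz}
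\[
r^2=r_+^2\cos^2\frac{\mu}{l}+r_-^2\sin^2\frac{\mu}{l},\qquad
lt=\frac{r_+\bar t}{l}-r_-\phi,\qquad x=r_+\phi-\frac{r_-\bar t}{l}
\]
gives
\begin{equation}
ds^2=-d\mu^2+l^2\sin^2(\mu/l)\,dt^2+\cos^2(\mu/l)\,dx^2 .
\label{rot}
\end{equation}
Rotation enters only through the identification $(x,t)\sim(x+2\pi r_+,\,t-2\pi r_-/l)$, and $R=-6/l^2$. The extra term $-J^2/(2r^4)$ in~\cite{hcp} is spurious. It comes from treating $d\phi-J\,d\bar t/(2r^2)$, which is not closed, as the differential of a coordinate.

\subsection{Distorted BTZ case: warped product form}

In this subsection $\Lambda$ may have either sign. Consider a smooth solution of (\ref{em}) on a connected, oriented and time oriented spacetime. Let $\xi\not\equiv0$ be a complete Killing field that vanishes on a closed spacelike curve $S$ of length $L$. The tensor $\nabla\xi$ is nonzero and parallel along $S$, and it annihilates the tangent of $S$. Hence $S$ is a geodesic, and we can normalize $\xi$ to generate boosts of unit rapidity in the normal planes. The null geodesics normal to $S$ form the horizon.

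Since $\xi$ preserves the Ricci tensor, it preserves $w\otimes w$ and therefore $w$. As $dw=0$, the function $w(\xi)$ is constant, and it vanishes on $S$. Thus $R_{ab}\xi^b=2\Lambda\xi_a$. In three dimensions, the gradient of the twist $*(\xi\wedge d\xi)$ of a Killing field is a constant multiple of $\epsilon_{abc}\xi^bR^c{}_d\xi^d$. The twist is therefore constant, hence zero, so the one-form $\xi/g(\xi,\xi)$ is closed.

Unroll $S$ by arclength $x\in\mathbb R$ and choose a parallel orthonormal normal frame $e_0,e_1$. After one circuit this frame returns boosted. To the future of $S$ we use the coordinates $\exp_x[\mu(e_0\cosh t+e_1\sinh t)]$. Then $\xi=\pa_t$, and for some constant $\beta$ we have the identification
\begin{equation}
(x,t)\sim(x+L,\,t+\beta).
\label{ident}
\end{equation}
By the Gauss lemma, $\xi/g(\xi,\xi)=dt+j\,dx$, and closedness makes $j$ independent of $\mu$. Fermi coordinates along $S$ give $g(\xi,\pa_x)=O(\mu^3)$ and $g(\xi,\xi)=\mu^2+O(\mu^4)$, so $j=0$. In conformal coordinates on the base we obtain the warped product
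\begin{equation}
ds^2=e^{2\lambda}(-d\tau^2+dx^2)+f^2dt^2,\qquad w=d\chi ,
\label{warp}
\end{equation}
where $\lambda,f,\chi$ depend on $(\tau,x)$. We choose the coordinates so that $S$ is $\tau=0$, with arclength $x$. On $S$ the form $w$ is boost invariant, hence tangential. Therefore
\begin{equation}
f=0,\quad f_\tau=1,\quad \lambda=\lambda_\tau=0,\quad \chi_\tau=0,\quad \chi_x=E(x)\qquad\mbox{at }\tau=0 .
\label{data}
\end{equation}
The $L$-periodic function $E$ is the electric field through the horizon.

Put $u=(\tau-x)/2$ and $v=(\tau+x)/2$, so that $\pa_u=\pa_\tau-\pa_x$ and $\pa_v=\pa_\tau+\pa_x$. The nonvanishing Ricci components of (\ref{warp}) are
\[
R_{tt}=e^{-2\lambda}ff_{uv},\qquad R_{uv}=-2\lambda_{uv}-\frac{f_{uv}}{f},\qquad
R_{uu}=-\frac{f_{uu}-2\lambda_uf_u}{f},
\]
and the analogous $R_{vv}$. Equations (\ref{em}) become the evolution equations
\begin{align}
f_{uv}&=2\Lambda e^{2\lambda}f, \label{ef}\\
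\lambda_{uv}&=\Lambda e^{2\lambda}-\chi_u\chi_v, \label{el}\\
2f\chi_{uv}&=-f_u\chi_v-f_v\chi_u, \label{ec}
\end{align}
and the constraints
\begin{equation}
(e^{-2\lambda}f_u)_u=-2fe^{-2\lambda}\chi_u^2,\qquad
(e^{-2\lambda}f_v)_v=-2fe^{-2\lambda}\chi_v^2 .
\label{ray}
\end{equation}
The scalar curvature is $R=6\Lambda-2e^{-2\lambda}\chi_u\chi_v$. In terms of $\Phi=f^{1/2}\chi_u$ and $\Psi=f^{1/2}\chi_v$, equation (\ref{ec}) reads
\begin{equation}
\Phi_v=-\tfrac12(\ln f)_u\Psi,\qquad \Psi_u=-\tfrac12(\ln f)_v\Phi .
\label{phipsi}
\end{equation}

\paragraph{Local solution.}
We solve these equations for any smooth periodic $E$. Write $f=\tau e^\sigma$ and $Y=(\lambda,\sigma,\chi)$. Then (\ref{ef})--(\ref{ec}) become
\begin{equation}
Y_{\tau\tau}+\frac{k}{\tau}Y_\tau-Y_{xx}={\cal N},\qquad k={\rm diag}(0,2,1),
\label{epd}
\end{equation}
\[
{\cal N}=\left(\Lambda e^{2\lambda}-\chi_u\chi_v,\ \ 2\Lambda e^{2\lambda}-\sigma_u\sigma_v,\ \ \sigma_x\chi_x-\sigma_\tau\chi_\tau\right),
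\]
with $Y=(0,0,\int E\,dx)$ and $Y_\tau=0$ at $\tau=0$. For a given right side, (\ref{epd}) is solved by Fourier series, after subtracting the part of $\chi$ linear in $x$. Since $k\ge0$, the singular term has a favorable sign in the energy estimate, and
\[
\|\pa Y(\tau)\|_{H^n}\le\|E\|_{H^n}+\int_0^\tau\|{\cal N}\|_{H^n}\,d\tau' .
\]
As $H^n$ is an algebra for $n\ge1$, Picard iteration converges for a short time, and higher regularity in $x$ persists. The energy estimate on characteristic triangles gives uniqueness and the domain of dependence property.

Now extend $Y$ evenly in $\tau$. The identity
\[
\frac{Y_\tau}{\tau}=\int_0^1 z^k\,(Y_{xx}+{\cal N})(z\tau,x)\,dz
\]
and (\ref{epd}) show that if $Y$ is $C^m$ in $\tau$, with values in smooth functions of $x$, then it is $C^{m+1}$. Hence $Y$ is smooth and even. Finally, (\ref{ef})--(\ref{ec}) give $\pa_v(f_{uu}-2\lambda_uf_u+2f\chi_u^2)=0$. The bracket vanishes at $\tau=0$, so the first constraint holds, and likewise the second.

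A smooth even function of $\tau$ is a smooth function of $\tau^2$~\cite{whitney}. With $U=\tau e^{-t}$ and $V=\tau e^t$, the metric
\begin{equation}
ds^2=e^{2\lambda}(-dU\,dV+dx^2)+\frac{e^{2\sigma}-e^{2\lambda}}{4UV}(U\,dV-V\,dU)^2
\label{kruskal}
\end{equation}
and the form $w$ are therefore smooth up to the horizon $UV=0$.

\paragraph{Admissible profiles.}
Suppose $E$ is real analytic. In the recursion for the Taylor coefficient of $\tau^{i+2}$ in (\ref{epd}), one divides by $(i+2)(i+1+k)\ge(i+2)(i+1)$. The Cauchy-Kovalevskaya majorants for $k=0$ thus apply, and $Y$ is analytic at $\tau=0$. Then (\ref{kruskal}) is an analytic solution on both sides of the horizon.

Conversely, the Killing field on the outer side forces $E$ to be analytic, by an argument that Chru\'sciel gave in vacuum~\cite{ana}. On that side the above construction yields $d\rho^2+b^2dx^2-\hat f^2dt^2$, with $\rho$ the distance from $S$. The functions $b^2$, $\chi$ and $\hat f^2=\rho^2+O(\rho^4)$ are smooth and boost invariant, so their Taylor series contain only even powers of $\rho$. Hence $d\rho^2+b^2dx^2+\hat f^2dt^2$, with $t$ of period $2\pi$, is a smooth Riemannian metric across $\rho=0$. Together with $\chi$ it solves (\ref{em}). In harmonic coordinates this is an analytic elliptic system, whose smooth solutions are analytic~\cite{morrey}. Since $S$ is a geodesic, $E$ is analytic in arclength.

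We keep all smooth $E$ in what follows. The nonanalytic ones describe solutions that have the symmetry only behind the horizon.

\paragraph{Maximal solution.}
Let $D$ be the largest relatively open subset of $\{\tau\ge0\}$ that contains the past triangle of each of its points and carries a smooth solution $Y$. By uniqueness,
\[
D=\{0\le\tau<T(x)\},
\]
where either $T\equiv\infty$, or $T$ is periodic with Lipschitz constant at most one. The {\it region behind the horizon} is $M=(D\cap\{\tau>0\})\times\mathbb R$, with the metric (\ref{warp}) and the identification (\ref{ident}). On causal curves $|dt|\le e^\lambda f^{-1}d\tau$, so inextendible causal curves project to inextendible ones. Thus $M$ is globally hyperbolic, and a level set $\Sigma$ of small $\tau$ is a Cauchy surface.

Except in the case (\ref{rot}), we shall find that $f$ tends to $0$ or $\infty$ along all future inextendible causal curves. It follows that $M$ contains the whole future of $\Sigma$ in its maximal Cauchy development. Indeed, $\xi$ extends to that development. It is spacelike at every point $P$ there, since otherwise a nonzero translation in $t$ would map the compact set $J^-(P)\cap\Sigma$ into itself. So $f^2=g(\xi,\xi)$ would have a finite positive limit on a timelike curve leaving $M$.

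\begin{theorem}\label{t1}
For either sign of $\Lambda$, the region behind a Killing horizon with a bifurcation circle is the warped product (\ref{warp}) modulo (\ref{ident}). It is determined by $(L,\beta,E)$. The triples that occur are exactly those with $L>0$, $\beta\in\mathbb R$ and $E$ real analytic of period $L$. For every smooth $E$, the metric and curvature extend smoothly to the horizon, where $R=6\Lambda+2E^2$.
\end{theorem}

We also need a continuation criterion. Call a point on the graph of $T$ a {\it first} boundary point if the rest of its closed past triangle lies in $D$. Minimizing $\tau$ shows that every boundary point has a first boundary point in its closed past triangle.

\begin{lemma}\label{cont}
Let $P=(u_0,v_0)$ be a first boundary point, and let ${\cal R}=[u_1,u_0]\times[v_1,v_0]\setminus\{P\}$ be a small rectangle in $\tau>0$. If $f$ is bounded above on ${\cal R}$, then $f\to0$ at $P$.
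\end{lemma}

\begin{proof}
The function $f_{uv}$ has one sign, and its integral over a rectangle is a signed sum of four values of $f$. So it is integrable on ${\cal R}$. Define
\[
m_1(u)=1+|f_u(u,v_1)|+\int_{v_1}^{v_0}|f_{uv}|\,dv ,
\]
and $m_2(v)$ symmetrically. These functions are integrable, with $|f_u|\le m_1$ and $|f_v|\le m_2$. Hence $f$ has a limit at $P$.

Suppose the limit is positive. By (\ref{phipsi}), the functions $\hat\Phi=|\Phi|/m_1$ and $\hat\Psi=|\Psi|/m_2$ obey
\[
\hat\Phi\le C+C\int_{v_1}^v m_2\hat\Psi\,dv',\qquad
\hat\Psi\le C+C\int_{u_1}^u m_1\hat\Phi\,du' .
\]
Multiply by $\exp(-2C\int_{u_1}^um_1-2C\int_{v_1}^vm_2)$ and take the supremum over a smaller closed rectangle with corner $(u_1,v_1)$. The weighted supremum is at most $C$ plus half of itself, so $\hat\Phi$ and $\hat\Psi$ are bounded.

Thus $\chi_u\chi_v$ is integrable, and so is $e^{2\lambda}=l^2|f_{uv}|/(2f)$. By (\ref{el}), $\lambda$ is bounded. This bounds $f_{uv}$, then $m_1$ and $m_2$, then $\pa\chi$, and by (\ref{el}) also $\pa\lambda$. So $Y$ and $\pa Y$ are bounded on ${\cal R}$. The semilinear system (\ref{epd}) then continues past $P$, a contradiction.
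\end{proof}

\subsection{Distorted BTZ case: end of the interior}

For the rest of section 2 we take $\Lambda=-1/l^2$ and $E\not\equiv0$. Since $f_{uv}\le0$, we have $f_u,f_v\le1$ and $f\le\tau$. Moreover, (\ref{ray}) and (\ref{ef}) give
\begin{equation}
\mbox{$f_u<0$ at a point}\ \Longrightarrow\ \mbox{$f_u<0$ in its causal future in $D$},
\label{trap}
\end{equation}
and the same holds for $f_v$.

\paragraph{The function $T$ is finite.}
Suppose $T\equiv\infty$. The integral $\bar f(\tau)=\int_0^Lf\,dx$ is positive and concave, so $\int_0^Lf_u\,dx=\bar f'\ge0$ at all times. The future of any point contains a full period of every late slice. Hence (\ref{trap}) forces $f_u\ge0$ everywhere, and likewise $f_v\ge0$.

Integrating (\ref{ef}) and (\ref{ray}) along a line of constant $v$ gives $\int e^{2\lambda}f\,du\le l^2/2$ and $\int e^{-2\lambda}f\chi_u^2\,du\le1/2$. By the Cauchy-Schwarz inequality and symmetry, on all null lines
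\begin{equation}
\int f^{1/2}|\Phi|\,du\le\frac l2,\qquad \int f^{1/2}|\Psi|\,dv\le\frac l2 .
\label{flux}
\end{equation}
Next,
\[
\pa_u\left(e^{-2\lambda}f_uf_v+f^2/l^2\right)=-2fe^{-2\lambda}f_v\chi_u^2\le0,
\]
so $f\le l$. Being periodic and nondecreasing along causal curves, $f$ converges uniformly to a constant. Choose $\tau_0>0$ such that $\ln f$ varies by less than $1/2$ in $\tau\ge\tau_0$.

Let $\Phi_0(u)$ and $\Psi_0(v)$ be the values at $\tau_0$. Let ${\cal V}_1(u)=\int|\Phi_v|\,dv$ and ${\cal V}_2(v)=\int|\Psi_u|\,du$ be the variations over $\tau_0\le\tau\le\tau_1$. All four functions have period $L/2$. Each of the strips $0\le u<L/2$ and $0\le v<L/2$ is a fundamental domain for $x\mapsto x+L$. Therefore (\ref{phipsi}) gives
\[
\int_0^{L/2}{\cal V}_1\,du=\frac12\int_0^{L/2}dv\int(\ln f)_u|\Psi|\,du
\le\frac14\int_0^{L/2}(|\Psi_0|+{\cal V}_2)\,dv .
\]
Adding the symmetric inequality, we get for every $\tau_1$
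\[
\int_0^{L/2}({\cal V}_1+{\cal V}_2)\le\frac{I_0}{3},\qquad I_0=\int_0^{L/2}(|\Phi_0|+|\Psi_0|).
\]
Here $I_0>0$, since otherwise backward uniqueness for (\ref{phipsi}) would give $E\equiv0$. Consequently one of $\inf_v|\Phi|$ and $\inf_u|\Psi|$, taken over $\tau\ge\tau_0$, has positive integral over a period. Each late period then adds a fixed positive amount to one of the integrals (\ref{flux}). This is a contradiction, so $T$ is finite.

\paragraph{The boundary is spacelike.}
Now $f$ is bounded, so Lemma~\ref{cont} gives $f\to0$ at each first boundary point $P=(u_0,v_0)$. Hence $f_u<0$ somewhere on the segment $v=v_0$ leading to $P$, and $f_v<0$ somewhere on $u=u_0$. By continuity and (\ref{trap}), both are negative in the causal future of some point $(u_1,v_1)$ with $u_1<u_0$ and $v_1<v_0$.

Suppose another boundary point has $P$ in its past triangle. The two points must be null related, so we may take the other to be $(u_2,v_0)$ with $u_2>u_0$. For fixed $u\in(u_0,u_2)$ and $v_1\le v<v_0$,
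\[
f(u,v)\le f(u_0,v)+\int_{u_0}^uf_u(u',v_1)\,du' .
\]
The right side is negative for $v$ near $v_0$, which is impossible. Thus every boundary point is a first boundary point.

Take a rectangle $[u_1,u_0+\epsilon]\times[v_1,v_0+\epsilon]$ whose past sides lie in $D$. In its intersection with $D$, (\ref{ef}) and (\ref{ray}) show that $f_u$, $f_v$, $e^{-2\lambda}f_u$ and $e^{-2\lambda}f_v$ are all at most $-c$. Hence $|f_{uv}|\le Cf|f_v|$, and integration in $v$ bounds $f_u$. By symmetry and periodicity,
\begin{equation}
c\le-f_u\le C,\qquad c\le-f_v\le C,\qquad e^{2\lambda}\le C
\label{collar}
\end{equation}
near the whole boundary. Since $f_{uv}$ is bounded, $f$, $f_u$ and $f_v$ extend continuously to the boundary, where $f=0$. The slopes $-f_x/f_\tau$ of the nearby level curves therefore converge uniformly. So $T$ is $C^1$ and $|T'|<1$.

\subsection{Distorted BTZ case: curvature}

Wherever $f_uf_v>0$ we can use $f$ as a new time coordinate. Define
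\[
D_-=\frac{\pa_u}{f_u},\qquad D_+=\frac{\pa_v}{f_v},\qquad p=fD_-\chi,\qquad q=fD_+\chi,
\]
\[
\nu=e^{-2\lambda}f_uf_v=-|\nabla f|^2,\qquad \omega=-\frac{2\Lambda f}{\nu}.
\]
Let $y$ be a coordinate that is constant along the gradient of $f$. Then $D_\pm=\pa_f\pm\alpha\pa_y$ for some function $\alpha$, and
\begin{equation}
ds^2=\frac1\nu\left(-df^2+\frac{dy^2}{\alpha^2}\right)+f^2dt^2,\qquad
R=6\Lambda-\frac{2\nu pq}{f^2}.
\label{areal}
\end{equation}
Equation (\ref{ef}) gives $[D_+,D_-]=\omega(D_--D_+)$. Together with (\ref{ec}) and (\ref{ray}) this yields, for either sign of $\Lambda$,
\begin{gather}
D_+p=\frac{p-q}{2f}+\omega p,\qquad D_-q=\frac{q-p}{2f}+\omega q,\qquad \alpha_f=\omega\alpha,
\label{pq}\\
\nu_f=-\frac{p^2+q^2}{f}\,\nu+2\Lambda f,\qquad \alpha\nu_y=\frac{p^2-q^2}{f}\,\nu .
\label{nu}
\end{gather}

Fix a periodic level curve $f=\delta$ in the region (\ref{collar}), and set $y=-x$ on it, so that $\alpha>0$. Its future in $D$ is the strip $0<f\le\delta$. Estimates there rest on a maximum principle.

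\begin{lemma}\label{max}
Let $P_1,P_2$ be periodic in $y$, with
\[
D_+P_1=\frac{P_1-P_2}{2f}+G_1,\qquad D_-P_2=\frac{P_2-P_1}{2f}+G_2 .
\]
Write $|P|=\max_{i,y}|P_i|$. Then $|P|(f)\le|P|(f_*)+\int_f^{f_*}|G|\,df'$ for $f\le f_*$.
\end{lemma}

\begin{proof}
Suppose the maximum is attained with $P_1=|P|$; the other cases are symmetric. At that point $\pa_yP_1=0$ and $P_1-P_2\ge0$, so $-\pa_fP_1\le|G|$. The locally Lipschitz function $|P|$ thus obeys $-d|P|/df\le|G|$ almost everywhere.
\end{proof}

By (\ref{nu}), $\nu$ increases as $f$ decreases. So $\nu\ge c$, $0<\omega\le Cf$ and $c\le\alpha\le C$. With (\ref{collar}), this shows that $y$ also parametrizes the boundary curve. Lemma~\ref{max} and Gronwall's inequality bound $p$ and $q$.

The vector field $X=\alpha\pa_y$ satisfies $[D_\pm,X]=\omega X$. Hence
\[
D_+(Xp)=\frac{Xp-Xq}{2f}+2\omega Xp+p\,X\omega ,
\]
and similarly for $Xq$. By (\ref{nu}), $X\omega=-\omega(p^2-q^2)/f$ is bounded. A second use of the lemma bounds $p_y$ and $q_y$.

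For higher derivatives we integrate (\ref{pq}) and (\ref{nu}) to get
\begin{equation}
\omega=\alpha f\exp\left(\theta(y)-\int_f^\delta(p^2+q^2)\frac{df'}{f'}\right),\qquad
e^{\theta}=\frac{2}{l^2\alpha\nu}\bigg|_{f=\delta}.
\label{omega}
\end{equation}
For later use, we allow the solution to depend smoothly on a parameter $s\in\mathbb R^d$. Let $\|G\|_k$ be $1/k!$ times the maximum over $y$ of all derivatives of $G$ of order $k$ in $(y,s)$, in absolute value. Then $\|GH\|_k\le\sum_j\|G\|_j\|H\|_{k-j}$. Put
\[
a_k(f)=\sup_{f\le f'\le\delta}\|(p,q,\alpha,\theta)(f')\|_k .
\]
Differentiating (\ref{pq}) and applying Lemma~\ref{max}, we find almost everywhere
\begin{equation}
-\frac{da_k}{df}\le\sum_{i=1}^k i\,a_i\,a_{k+1-i}+\|\omega\,(p,q,\alpha)\|_k .
\label{ak}
\end{equation}
The sum comes from derivatives falling on $\alpha$ in $D_\pm$. For $k=1$ it can be replaced by $Ca_1$, because $p_y$ and $q_y$ are bounded. For $k\ge2$ it is linear in $a_k$. By (\ref{omega}), the last term is at most $C(1+a_k)$ once $a_0,\dots,a_{k-1}$ are bounded, since the factor $f$ absorbs every power of $\ln f$. By induction, each $a_k$ is bounded on $(0,\delta]$. The bounds are locally uniform in the data at $f=\delta$.

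Now (\ref{pq}) gives
\[
\pa_f(p+q)=-\alpha(p-q)_y+\omega(p+q),\qquad
f\,\pa_f\frac{p-q}{f}=-\alpha(p+q)_y+\omega(p-q).
\]
Both right sides are bounded, with all their $y$ derivatives. We integrate these equations, and then those for $\alpha$ and $\ln\nu$. There are a smooth function $A(y)$ and positive functions $\alpha_0(y)$ and $\nu_0(y)$ such that, uniformly as $f\to0$,
\begin{equation}
p,\,q=A+O(f|\ln f|),\qquad \alpha\to\alpha_0,\qquad f^{2A^2}\nu\to\nu_0 .
\label{asym}
\end{equation}
Let $\mu$ be the proper time that remains along a line of constant $y$ and $t$. Then $\mu$ is asymptotic to $f^{1+A^2}/[(1+A^2)\nu_0^{1/2}]$. The scale factors $f_1=f$ and $f_2=1/(\alpha\nu^{1/2})$ of (\ref{areal}) and the scalar curvature obey
\begin{equation}
f_1\sim c_1(y)\,\mu^{1/(1+A^2)},\qquad f_2\sim c_2(y)\,\mu^{A^2/(1+A^2)},\qquad
\mu^2R\to-\frac{2A^2}{(1+A^2)^2}.
\label{kasner}
\end{equation}
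Thus the form (\ref{multi}) reappears at each boundary point, with exponents that depend on the point. Wherever $A\ne0$, we have $R\to-\infty$.

\paragraph{Extension where $A$ vanishes.}
Suppose $A=0$ on an open interval $I$. Put $a=(p+q)/(2f)=\chi_f$ and $b=(q-p)/(2f)=\alpha\chi_y$. Then
\[
(fa)_f=f(\alpha b_y+\omega a),\qquad b_f=\alpha a_y+\omega b,\qquad
\nu_f=2f[\Lambda-(a^2+b^2)\nu],\qquad \alpha_f=\omega\alpha .
\]
On $I$, the function $a$ and its $y$ derivatives are bounded. So $b$, $\nu$ and $\alpha$ extend continuously to $f=0$, with all their $y$ derivatives. Moreover
\[
\frac af=\int_0^1z\,(\alpha b_y+\omega a)(zf,y)\,dz .
\]
Extend $a$ oddly and $b,\nu,\alpha$ evenly in $f$. The induction used for (\ref{epd}) shows that all four are smooth. Since $\alpha\nu_y=-4fab\,\nu$ by (\ref{nu}),
\begin{equation}
\nu|_{f=0}=\kappa^2\quad\mbox{is constant on }I .
\label{zeroth}
\end{equation}
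With $U=fe^{-\kappa t}$ and $V=fe^{\kappa t}$, the metric becomes
\[
ds^2=\frac1\nu\left(-dU\,dV+\frac{dy^2}{\alpha^2}\right)+\frac{1-\kappa^2/\nu}{4\kappa^2UV}(U\,dV-V\,dU)^2 .
\]
This metric and $w=(a/2f)\,d(UV)+(b/\alpha)\,dy$ extend smoothly through the Killing horizon $UV=0$.

\paragraph{No other extensions.}
A {\it future $C^2$ extension} is an isometric embedding of $M$ in a three dimensional spacetime with $C^2$ metric, containing a future timelike $C^1$ curve $\gamma$ with $\gamma([0,1))\subset M$ and $\gamma(1)\notin M$. Suppose one exists. Along $\gamma$ we have $f\to0$. Since $|dy|\le\alpha|df|$, also $y\to y_0$ for some $y_0$.

Take a relatively compact chart around $\gamma(1)$, in which the connection and curvature are bounded. Along any curve in $M$, the pair $(\xi,B=\nabla\xi)$ obeys the linear Killing transport equations, because $\nabla B$ is the curvature contracted with $\xi$. Hence $\xi$ and $B$ have bounded components along $\gamma$.

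The unit vector $e=\alpha\nu^{1/2}\pa_y$ is a constant multiple of $\nu^{-1/2}*B$, and $\nu\ge c$. So its components obey $|e|\le C|B|$. Along the flow of $e$, the chart position therefore changes at a rate at most $C|B|$, and $(\xi,B)$ changes at a rate at most $C|B|(|\xi|+|B|)$. Flow lines starting on $\gamma$ near $\gamma(1)$ thus stay in the chart for a fixed length in both directions.

These flow lines have constant $f$ and $t$, and they remain in $M$. As $\alpha\nu^{1/2}\ge c$, they cover a fixed interval around $y_0$. Since $R$ is bounded on them, (\ref{kasner}) gives $A=0$ on this interval. We have proved the following.

\begin{theorem}\label{t2}
Let $\Lambda=-1/l^2$ and let $E\not\equiv0$ be smooth. The base of the interior ends at finite $\tau$ on a spacelike $C^1$ curve, where $f=0$. The metric and curvature there obey (\ref{areal}), (\ref{asym}) and (\ref{kasner}), with a smooth periodic function $A$. The interior has a future $C^2$ extension if and only if $A$ vanishes on an interval. In that case it extends smoothly through a Killing horizon.
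\end{theorem}

For the charged BTZ black hole, $R$ is bounded between the two horizons, so $A\equiv0$. The extension above is then the usual one through the inner horizon.

\subsection{Generic BTZ case}

We now fix $L$ and $l$ and study how $A$ depends on $E$. The parameter $\beta$ does not enter.

\paragraph{Continuous dependence.}
The characteristics of (\ref{epd}) are fixed, and ${\cal N}$ is an entire function of $(Y,\pa Y)$. The Picard iterates are therefore holomorphic in complex valued data, and they converge uniformly. Repeating the iteration finitely many times gives Cauchy stability in the following form. On any past subset of $D$ that is compact modulo the period, the solution exists for all complex data near $E$ in $H^n$, for large $n$, and it depends on them holomorphically.

In particular, for real data near $E$ the curve $f=\delta$ persists, with $f_u,f_v<0$ on it. By (\ref{trap}) and Theorem~\ref{t2}, its future is again the strip $0<f\le\delta$. We can thus use one $\delta$ to define $A(y)$ for all nearby data. For fixed $f>0$, the function $p(f,\cdot)$ depends continuously on $E$, and the error in (\ref{asym}) is locally uniform in $E$. So $E\mapsto A$ is continuous from $C^\infty$ to $C^0$. The condition $A\not\equiv0$, which does not depend on $\delta$, is therefore open.

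\paragraph{Analytic dependence.}
Let $E_s(x)\not\equiv0$ be real analytic in $(x,s)$. We show that $A$ is analytic in $(y,s)$.

The map $(x_0,s)\mapsto E_s(\cdot+x_0)$ is analytic with values in $H^n$, and translating the data translates the solution. So $Y$ and $Y_\tau$ are analytic in $(x,s)$ on each slice $\tau>0$. By the Cauchy-Kovalevskaya theorem and uniqueness, $Y$ is analytic in $(\tau,x,s)$. The data at $f=\delta$ are thus analytic, so $a_k(\delta)\le C^{k+1}$, locally uniformly in $s$. It remains to show that the radius of analyticity stays positive as $f\to0$.

Let $\bar a$ bound $a_0$ and $a_1$ on $(0,\delta]$. Put $K=2(\bar a+1)$ and
\[
\rho=\rho_0e^{-K(\delta-f)},\qquad Z=\sum_{k=2}^n\rho^{k-1}a_k,\qquad
Z_1=\sum_{k=2}^n(k-1)\rho^{k-1}a_k .
\]
We work on an interval $[f,\delta]$ on which $Z\le1$. Multiply (\ref{ak}) by $\rho^{k-1}$ and sum over $2\le k\le n$. Since $i\le2(i-1)$ for $i\ge2$, the quadratic terms contribute at most
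\begin{equation}
a_1Z+2(a_1+Z)Z_1\le\bar aZ+KZ_1 .
\label{quad}
\end{equation}

For the last term of (\ref{ak}), let $\ell=\ln(\delta/f)$ and $\zeta=\sum_{k=1}^n\rho^ka_k=\rho(a_1+Z)$. We use (\ref{omega}), the product and chain rules, and the fact that $a_k(f')\le a_k(f)$ for $f'\ge f$. For $k\le n$, they bound $\|\omega(p,q,\alpha)\|_k$ by the coefficient of $\rho^k$ in $G(\zeta)$, where
\[
G(z)=Cf\,(\bar a+z)^2\exp\left[z+2\ell(2\bar az+z^2)\right].
\]
The Taylor coefficients of $G$ are nonnegative. Choose $z_0>0$ with $2(2\bar az_0+z_0^2)\le1/2$. On $[0,z_0]$ we then have
\[
G',\,G''\le Cf^{1/2}(1+\ell)^2\le C .
\]
If $\rho_0(\bar a+1)\le z_0$, the last terms of (\ref{ak}) therefore contribute at most
\begin{equation}
\frac{G(\zeta)-G(0)-G'(0)a_1\rho}{\rho}\le G'(0)Z+\frac{G''(\zeta)\zeta^2}{2\rho}\le C(Z+\rho_0).
\label{source}
\end{equation}

Differentiating the weights $\rho^{k-1}$ contributes $-KZ_1$ to $-dZ/df$, which cancels the term $KZ_1$ in (\ref{quad}). With (\ref{source}), for small $\rho_0$,
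\[
-\frac{dZ}{df}\le C(Z+\rho_0),\qquad Z(\delta)\le C\rho_0 ,
\]
where $C$ is independent of $n$ and $\rho_0$. For small enough $\rho_0$, Gronwall's inequality gives $Z\le1/2$. By continuity, this bound holds on all of $(0,\delta]$, for every $n$. Hence
\[
a_k\le(\rho_0e^{-K\delta})^{1-k}\qquad(k\ge2),
\]
locally uniformly in $s$. These bounds pass to the limit $A=\lim p$, which is therefore analytic in $(y,s)$.

\paragraph{One singular interior.}
We next find one profile with $A\not\equiv0$. A constant profile $E=Q>1/l$ gives (\ref{cbtz2}) with $r_H=1$ and $N^2=(1-r^2)/l^2+2Q^2\ln r$. Here $r$ runs from $1$ to the other zero $r_*>1$ of $N^2$. From $r_*^2=1+2Q^2l^2\ln r_*$ we get $r_*^2=O(Q^2\ln Q)$ as $Q\to\infty$.

As a function of $\ln r$, $N^2$ is concave, and its maximum is at least $Q^2$ for large $Q$. So the duration $T_Q$ and the constant $\kappa_Q$ of (\ref{zeroth}) satisfy
\[
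T_Q=\int_1^{r_*}\frac{dr}{rN}\le\frac{2\ln r_*}{Q}\to0,\qquad
0<\kappa_Q=\frac{r_*/l^2-Q^2/r_*}{Q^2-1/l^2}\le\frac{r_*}{Q^2l^2-1}\to0 .
\]
We can thus choose $Q_1$ and $Q_2$ with $T_{Q_i}<L/8$ and $\kappa_{Q_1}\ne\kappa_{Q_2}$.

Take a smooth periodic $E$ that equals $Q_1$ and $Q_2$ on two disjoint intervals of length $L/3$. By the domain of dependence property, $\nu$ tends to $\kappa_{Q_1}^2$ on one arc of the boundary and to $\kappa_{Q_2}^2$ on another. If $A$ vanished identically, (\ref{zeroth}) would make these values equal. Hence $A\not\equiv0$. By openness, the same holds for some trigonometric polynomial $E_*$.

\paragraph{All other interiors.}
Let ${\cal E}$ be a finite dimensional vector space of analytic profiles that contains $E_*$. In ${\cal E}\setminus\{0\}$, the set where $A\equiv0$ is locally the zero set of the analytic function $\int_0^LA^2dy$. In each connected component, it is therefore either everything or of measure zero. Each component contains $E_*$ or $-E_*$, and $E\mapsto-E$ only reverses the sign of $A$. So this set has measure zero.

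Every analytic profile lies in such a space ${\cal E}$. The analytic profiles with $A\not\equiv0$ are thus dense among analytic profiles, and hence also in $C^\infty$. For them $A$ is analytic, so it has finitely many zeros in a period.

Finally, consider the smooth data near a given $E\not\equiv0$, with a common $\delta$. For each interval with rational endpoints, the condition that $A$ does not vanish identically on it is open. It is also dense, by the preceding paragraph. Intersecting over the intervals, and covering $C^\infty\setminus\{0\}$ by countably many such neighborhoods, we obtain our main result.

\begin{theorem}\label{t3}
Let $\Lambda=-1/l^2$, and fix any $L>0$ and $\beta\in\mathbb R$.
\begin{enumerate}
\item[(a)] For analytic $E\not\equiv0$, exactly one of two alternatives holds. Either the whole interior ends at a smooth Killing horizon, or $R\to-\infty$ along all but finitely many lines of constant $y$ in a period, and there is no future $C^2$ extension.
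\item[(b)] There is a trigonometric polynomial $E_*$ such that, in every finite dimensional space of analytic profiles containing $E_*$, the second alternative holds outside a closed set of measure zero. Among all analytic profiles, it holds on a set that is open and dense in the $C^\infty$ topology.
\item[(c)] The smooth profiles whose interior has no future $C^2$ extension form a residual subset of $C^\infty$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{t1}, part (a) covers every Killing horizon with a bifurcation circle, apart from the vacuum case (\ref{rot}). By part (b), the Cauchy horizon of any nonextremal charged or rotating BTZ black hole is destroyed by suitable, arbitrarily small distortions of $E$.

\section{dS black holes}

\subsection{Circularly symmetric dS case}

Now let $\Lambda=1/l^2$. The static and charged exteriors are given by (\ref{cbtz}) and (\ref{cbtz2}) with $N^2=-m+r^2/l^2+2Q^2\ln r$. They have $E=Q/r_H$ and $\beta=0$.

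In the rotating case, $N^2=(r^2-r_+^2)(r^2+r_0^2)/(r^2l^2)$ and $J=2r_+r_0/l$. The substitution
\[
r^2=r_+^2\cosh^2\frac\mu l+r_0^2\sinh^2\frac\mu l,\qquad
lt=\frac{r_+\bar t}{l}+r_0\phi,\qquad x=r_+\phi-\frac{r_0\bar t}{l}
\]
gives (\ref{rot}) with hyperbolic functions in place of trigonometric ones. Thus $E=0$, $\beta=2\pi r_0/l$ and $R=6/l^2$, again with no term in $J$.

\subsection{Distorted dS case}

Let $E$ be any smooth profile and put $E_m=\max|E|$. Now $f_{uv}\ge0$, so $f_u,f_v\ge1$ and $f\ge\tau$. By Lemma~\ref{cont}, $f$ is unbounded near each first boundary point. Since $f$ increases along causal curves, $f\to\infty$ at every boundary point. The sets $\{f\le C\}$ are thus compact modulo the period. Hence (\ref{areal})--(\ref{nu}) hold on the whole exterior $0<f<\infty$. We take $y=x$ at $f=0$, where $\alpha=\nu=1$.

Put $W=1+f^2/l^2$. By (\ref{nu}), $\nu\le W$, and so $\omega=-W'/\nu\le-W'/W$. The functions $P_1=Wp/f$ and $P_2=Wq/f$ equal $-E$ and $E$ at $f=0$. They obey
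\[
D_+P_1=-\frac{P_1+P_2}{2f}+\left(\omega+\frac{W'}{W}\right)P_1,\qquad
D_-P_2=-\frac{P_1+P_2}{2f}+\left(\omega+\frac{W'}{W}\right)P_2 .
\]
Suppose $\max_{i,y}|P_i|$ is attained with $P_1\ge|P_2|$; the other cases are symmetric. There $\pa_yP_1=0$ and the right side is nonpositive. So the maximum does not increase with $f$, and
\begin{equation}
|p|,\ |q|\le\frac{E_mf}{W}.
\label{dspq}
\end{equation}
Inserting this in (\ref{nu}) gives $\pa_f\ln(\nu/W)\ge-2E_m^2f/W^2$ and $\pa_f(W-\nu)\le2E_m^2f/W$. Therefore
\begin{equation}
e^{-l^2E_m^2}W\le\nu\le W,\qquad W-\nu\le l^2E_m^2\ln W .
\label{dsnu}
\end{equation}

By (\ref{dsnu}), $\pa_f\ln(\alpha W)=-W'(W-\nu)/(\nu W)$ is integrable, uniformly in $y$. So $\alpha W$ converges uniformly to a positive function $\alpha_\infty(y)$. With $d\bar y=dy/(l\alpha_\infty)$, as $f\to\infty$,
\begin{equation}
ds^2=-[1+o(1)]\,l^2\frac{df^2}{f^2}+[1+o(1)]\,f^2d\bar y^2+f^2dt^2 .
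\label{dsmetric}
\end{equation}
The limiting metric is that of de Sitter space in the flat slicing.

In the orthonormal frame along $\pa_f,\pa_y,\pa_t$, the squares of the components of $w$ sum to $\nu(p^2+q^2)/(2f^2)$. By (\ref{dspq}) and (\ref{dsnu}), this is at most $E_m^2/W$. Hence the Ricci components in this frame and the scalar curvature obey
\begin{equation}
\left|R_{ab}-\frac{2}{l^2}g_{ab}\right|\le\frac{2E_m^2}{1+f^2/l^2},\qquad
\left|R-\frac{6}{l^2}\right|\le\frac{2E_m^2}{1+f^2/l^2}.
\label{dscurv}
\end{equation}

Finally, consider a future directed causal geodesic with $g(\dot\gamma,\dot\gamma)=-\varepsilon$ and conserved momentum $\Pi=f^2\dot t$. Evaluating the Hessian of $f$ with (\ref{ef}) and (\ref{ray}), we find
\[
\ddot f=\Lambda\left(\varepsilon f+\frac{\Pi^2}{f}\right)-2f\left(\chi_u^2\dot u^2+\chi_v^2\dot v^2\right)-f\nu\,\dot t^{\,2}.
\]
Since $f$ increases along the geodesic, $\ddot f\le Cf$. So $f$ stays finite for finite affine parameter. On the other hand, $f\to\infty$ on every future inextendible causal curve. The geodesic is therefore future complete.

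\begin{theorem}\label{t4}
For $\Lambda=1/l^2$ and all smooth data $(L,\beta,E)$, the exterior is future causally geodesically complete. It satisfies (\ref{dscurv}) everywhere and approaches de Sitter space as in (\ref{dsmetric}).
\end{theorem}

The bound on $R$ is attained on the horizon where $|E|=E_m$. The decay rate is also sharp, since the charged dS solution has $R-6/l^2=2Q^2/r^2$, with $f$ asymptotically proportional to $r$.

\section{Conclusions}

We have extended the warped product description of~\cite{hcp} from the circularly symmetric solutions to all (2+1) dimensional Einstein-Maxwell horizons with a bifurcation circle. Rotation enters as an identification, and distortion as one free function. The dS exteriors keep their global structure under every distortion. The BTZ interiors generically do not: their inner horizon gives way to a spacelike singularity with the exponents (\ref{kasner}).

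Our notion of genericity refers to the horizon data, and we have not determined which profiles extend to a complete asymptotically anti-de Sitter exterior. It also remains to decide whether a nonconstant analytic profile can keep a smooth inner horizon, and what happens behind degenerate horizons.

\end{document}
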